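\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,paralist,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}

\title{Minimal sets of cubical flips and face numbers modulo two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adiprasito and Liu proved that two cubulations of a $d$-manifold are related by cubical Pachner moves exactly when their normal hypersurfaces are cobordant. We characterize the sets of moves for which this remains true. Of the $\lfloor (d+2)^2/4\rfloor$ moves, exactly $\lfloor 3d/2\rfloor+1$ are needed, or one fewer in a sparse infinite set of dimensions. The lower bound rests on a parity theorem: a PL cubical sphere of dimension at least three has either no odd face number or exactly two, in positions determined by the dimension.
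\end{abstract}

\maketitle

\section{Introduction}

Any two triangulations of a closed PL $d$-manifold are related by Pachner moves, and up to inversion there are only $\lfloor d/2\rfloor+1$ such moves. A \emph{cubical Pachner move} exchanges a ball in the boundary of the $(d+1)$-cube for the complementary ball. Habegger asked whether these moves connect all cubulations of a manifold. Funar \cite{Funar} observed that they preserve the cobordism class of the \emph{normal hypersurface}, the immersed hypersurface formed by the midplanes of the cubes, and conjectured that there is no other obstruction. This was proved by Adiprasito and Liu \cite{AL}.

The list of cubical moves is long. The facets of the $(d+1)$-cube come in $d+1$ opposite pairs. For $a+b\le d$, let $B(a,b)$ be the ball that contains both facets of $a$ pairs, neither facet of $b$ pairs, and one facet of every other pair. The move $(a,b)$ replaces $B(a,b)$ by its complement $B(b,a)$. We call $\{a,b\}$ its \emph{type} and $a+b$ its \emph{level}. Every move is of this form, so there are $\lfloor (d+2)^2/4\rfloor$ types \cite{BEE}. Which of them are needed?

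The answer involves the face numbers $f_i$ of spheres of the next dimension. Call $d\ge2$ \emph{exceptional} if $d$ is odd and some PL cubical $(d+1)$-sphere has an odd face number. In that case let $f_k$ be its first odd face number (we will see that $k$ depends only on $d$), and call a level $s$ \emph{optional} if $\binom{d-1-k}{s-k}$ is odd. For instance, $d-1$ is then optional. If $d$ is not exceptional, no level is optional.

\begin{thm}\label{thm:main}
For $d\ge 2$ and a set $S$ of types of cubical Pachner moves in dimension $d$, the following are equivalent:
\begin{compactenum}[(1)]
\item Any two cubulations of a closed PL $d$-manifold with cobordant normal hypersurfaces are related by moves from $S$.
\item Every cubical Pachner move is a composition of moves from $S$ that take place inside the ball being replaced.
\item $S$ contains all types of level $d$, and at least one type of each level $s<d$, except possibly for a single optional level.
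\end{compactenum}
In particular, the minimal such sets have $\lfloor 3d/2\rfloor$ elements if $d$ is exceptional, and $\lfloor 3d/2\rfloor+1$ elements otherwise.
\end{thm}

Thus all four moves are needed for surfaces. For hexahedral meshes there is a unique minimal set, which consists of four of the six moves: the types $\{0,2\}$ and $\{1,1\}$ are redundant. The exceptional dimensions are controlled by our second result.

\begin{thm}\label{thm:parity}
If a PL cubical sphere of dimension $n\ge3$ has an odd face number, then it has exactly two, and one of the following holds:
\begin{compactenum}[(1)]
\item $n$ is odd, and they are $f_{n-1}$ and $f_n$.
\item $n=2^i$, and they are $f_2$ and $f_4$.
\item $n=2^i+2^j-2$ with $i\ge j\ge2$, and they are $f_k$ and $f_{k+2}$ for $k=2^{j+1}-4$.
\end{compactenum}
\end{thm}

So $d$ can be exceptional only if $d+3$ is a sum of two even powers of two. We show in Proposition~\ref{prp:list} that all $d=2^i-1$ and $d=5,9,13,29,61,125$ are exceptional, and that no other $d=2^i-3$ is. We have not decided whether the remaining candidates $d=2^i+2^j-3$, with $i>j\ge2$ and $i\ge4$, are exceptional. The first of them is $17$. For these, the numerical value of the minimum is determined only up to one.

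The theorem of \cite{AL} is statement (1) of Theorem~\ref{thm:main} for the set of all moves. We use it, together with the shelling result behind it. The subset of moves $\{0,b\}$ was studied by Funar \cite{Funar}. He also showed that connected sums are well defined modulo all moves, and Section~\ref{sec:local} refines this idea. Babson and Chan \cite{BC} translated face numbers modulo two into Euler characteristics of multiple point sets. They asked which congruences hold, and whether an even-dimensional cubical sphere can have an odd number of vertices. By Theorem~\ref{thm:parity}, a PL sphere of dimension at least three cannot. The parity of the top number $f_n$ is understood through work of Freedman \cite{Freedman}, Eccles \cite{E1,E2} and Lannes \cite{Lannes}. In particular, case (1) occurs only for $n=3,7$. We follow Eccles in reading multiple points off a spherical homology class of $\Omega^\infty\Sigma^\infty\RP^\infty$. The recent proof of Curtis's conjecture \cite{OpenAI} treats such classes for spheres in place of $\RP^\infty$, and is not used here.

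\section{Preliminaries}

\subsubsection{Basic definitions}
As in \cite{Funar,AL}, two cubes of a cubical complex meet in a union of faces, and no two faces of one cube are identified. We do use complexes in which two cubes share several faces. Cubulations are finite and PL, meaning that links are PL spheres or balls. They are considered up to isomorphisms that fix the boundary. A move is applied to an embedded copy of $B(a,b)$, and never changes the boundary.

Let $I=[0,1]$. The move $(0,d)$ is called \emph{pillowing}. A pillowed facet is $\partial I^{d+1}$ with one facet removed, so it contains a copy of every $B(a,b)$.

\subsubsection{Steps and collars}
We build complexes in layers, and record them as words read from the inside out. Let $\Sigma$ be a cubical $(d-1)$-sphere. The letter $K$ stands for a \emph{collar} $\Sigma\times I$, whichever sphere $\Sigma$ occurs at that place in the word. The letter $Q$ stands for an initial $d$-cube.

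\begin{dfn}[Steps]
Let $a+b\le d-1$. An \emph{$(a,b)$-step} $W$ consists of $\Sigma$ and a $d$-cube $R$, attached to $\Sigma$ along a ball $R^-\subset\partial R$ that contains $a$ opposite pairs of facets and misses $b$ pairs. It leads from $\Sigma$ to the sphere in which $R^-$ is replaced by the complementary ball $R^+$. Its \emph{level} is $a+b$. The same complex read backwards is a $(b,a)$-step $\overline W$.
\end{dfn}

Layers are glued along embedded subcomplexes, so a subword is always an embedded subcomplex. The following moves can therefore be made inside any word.

\begin{lem}\label{lem:words}
Let $W$ be an $(a,b)$-step.
\begin{compactenum}[(1)]
\item $K\to WK\overline W$ is a move $(a,b+1)$.
\item $KW\to WK$ is a move $(a,b)$.
\item $K^2W\to WK\overline WKW\to WK^2$ is a move $(a,b+1)$ followed by a move $(a+1,b)$.
\end{compactenum}
\end{lem}

\begin{proof}
Consider the cube $R\times I$. In (1) we exchange $R^-\times I$ for its complement in the boundary, and in (2) we exchange $(R^-\times I)\cup(R\times\{1\})$. For (3), apply (1) to $W$ and then the inverse of (1) to $\overline W$.
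\end{proof}

\begin{lem}\label{lem:shell}
If $a+b<d$, then $B(a,b)=QP$ for a word $P$ in steps of level at least $a+b$.
\end{lem}

\begin{proof}
Adding a facet to pass from $B(i,j+1)$ to $B(i,j)$, or from $B(i,j)$ to $B(i+1,j)$, is an $(i,j)$-step. Start at $Q=B(0,d)$ and alternate the two operations until $B(a,d-a)$ is reached. These steps have level $d-1$. Then lower the second index to $b$.
\end{proof}

\subsubsection{Multiple points and loops}
Let $Y$ be a cubulated $n$-manifold and $f_Y(z)=\sum_i f_iz^i$. A face of $Y$, together with $k$ of its edge directions, determines a midcube of codimension $k$ in that face. These midcubes glue to a PL $(n-k)$-manifold $M_k=M_k(Y)$. Thus $M_0=Y$, the manifold $M_1$ is the source of the normal hypersurface, and $M_k$ is its $k$-fold point manifold. Since $M_k$ has $\binom ikf_i$ faces of dimension $i-k$, we have, as in \cite{BC},
\begin{equation}\label{eq:euler}
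f_Y(1+t)\equiv\sum_k\chi(M_k)\,t^k \pmod 2.
\end{equation}
As $M_k(\partial Y)$ bounds $M_k(Y)$, it follows that all face numbers of $\partial Y$ are even.

A \emph{loop} is a sequence of moves leading from $\partial I^{d+1}$ to an isomorphic complex.

\begin{lem}\label{lem:loops}
Modulo two, the polynomials $f_Y$ of PL cubical $(d+1)$-spheres are exactly the polynomials
\[\sum_{s=0}^d n_s\,z^s(1+z)^{d+1-s},\]
where $n_s$ is the number of moves of level $s$ in some loop.
\end{lem}

\begin{proof}
Given a loop, start with $I^{d+1}$, attach a cube for each move, and close up with a last cube. The result is a PL sphere. The first and last cube contribute $(2+z)^{d+1}+z^{d+1}\equiv0$. A move $(a,b)$ contributes $z^a(2+z)^b(1+z)^{d+1-a-b}$.

Conversely, let $Y$ be given. By \cite[Theorem~6.1]{BC}, every normal crossing hypersurface in a sphere has the same numbers $\chi(M_k)$ modulo two as some PL cubical sphere in which two cubes meet in at most one face. So we may assume that $Y$ has this property. Pillow two facets and remove the inner cubes, to obtain a cubulation of $S^d\times I$. It is proved in \cite[Section~4]{AL} that a PL cubulation of $M\times I$ has an iterated cubical stellar subdivision, with the same ends, that is shellable relative to $M\times\{0\}$. In our case the shelling is a loop. Pillowings and cubical stellar subdivisions insert a collar along the boundary of a star $N$. This adds $(1+z)f_{\partial N}(z)\equiv 0$ to $f_Y$.
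\end{proof}

\section{Localizing a move}\label{sec:local}

We show that, modulo moves of level $d$, the effect of a move other than $(0,0)$ does not depend on where it is made. In this section $d\ge3$, all cubulations are connected and have at least two facets, and $S$ contains all types of level $d$. A move is \emph{proper} if it leaves some facet untouched. We write $X\sim Y$ if $X$ and $Y$ are related by proper moves of level $d$, and $X\sim_SY$ if they are related by proper moves from $S$.

\begin{dfn}[Plugs]
A \emph{plug} is a cubulated $d$-manifold $E$, possibly the single cube $Q$, with one boundary component identified with $\partial I^d$. A \emph{position} in $X$ is a pair $p=(\sigma,j)$, where the \emph{frame} $\sigma$ is an isomorphism from $I^d$ to a facet of $X$, and $j\ge3$. The complex $X\#_pE$ is obtained by replacing this facet with $EK^j$.
\end{dfn}

Note that $X\#_pQ\sim X$. To move plugs around, let $\Sigma_k$, for $k\ge0$, be the sphere obtained by capping $\partial I^{d-1}\times[0,k]$ with two copies of $I^{d-1}$. Here $[0,k]$ has $k$ edges, so $\Sigma_1=\partial I^d$. Let $\rho$ and $\lambda$ be the steps from $\Sigma_k$ to $\Sigma_{k+1}$ that attach a cube to the right and the left cap, respectively. Then $Q\rho=Q\lambda$ is a pair of adjacent cubes.

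\begin{lem}\label{lem:domino}
For every plug $E$, we have $EK^2\rho\sim EK^3\lambda$.
\end{lem}

\begin{proof}
The steps $\rho,\lambda,\overline\rho,\overline\lambda$ have level $d-1$. For them, parts (1) and (3) of Lemma~\ref{lem:words} involve only moves of level $d$. Clearly $\rho\lambda=\lambda\rho$. The collar of $\Sigma_0$ consists of two cubes, and equals $\rho\overline\lambda$. Starting at $\Sigma_0$, we therefore have
\[\rho K\sim\rho\,\overline\lambda K\lambda=K^2\lambda.\]
Starting at $\Sigma_1$, we obtain
\[K^2\rho\ \sim\ \overline\rho K(\rho K)\rho\ \sim\ \overline\rho K^3\lambda\rho\ =\ \overline\rho K^3\rho\lambda\ \sim\ \overline\rho K\rho K^2\lambda\ \sim\ K^3\lambda.\]
None of these moves touches a facet of $E$.
\end{proof}

If $X$ is a ball, we orient it and colour its vertices properly with the elements of $\Z/2$. The \emph{sign} of $(\sigma,j)$ is the orientation of $\sigma$, and its \emph{colour} is $j$ plus the colour of $\sigma(0)$.

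\begin{lem}\label{lem:transport}
Let $p$ be a position in $X$, and let $E$ be a plug.
\begin{compactenum}[(1)]
\item If $X\sim_SY$, then every facet of $Y$ carries a position $p'$ with $X\#_pE\sim_SY\#_{p'}E$.
\item If $X$ is a ball and $p'$ has the same sign and colour as $p$, then $X\#_pE\sim X\#_{p'}E$.
\end{compactenum}
\end{lem}

\begin{proof}
Let $X^+$ be obtained by pillowing every facet of $X$. Pillow all facets of $X$ other than that of $p$, and regard the outermost collar of the plug as the remaining pillow. The plug now sits in a facet of $X^+$, with at least two collars. Adjacent facets of $X^+$ meet only in their common $(d-1)$-face. So Lemma~\ref{lem:domino} moves the plug to any adjacent facet, translating the frame and adding one collar. In this way we can bring it to the inner cube of any pillow, and then remove the other pillows. This proves (1) for $Y=X$, using only moves of level $d$. In general, we move the plug to an untouched facet before each move of the sequence from $X$ to $Y$.

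For (2), note that translations preserve sign and colour. Bring the plug to the inner cube of the pillow at $p'$. Every $(d-2)$-face of this cube lies in three facets, and going around it turns the frame by a right angle. These quarter turns generate the rotation group of the cube, so we can reach the frame of $p'$. The numbers of collars then agree modulo two. Going to an adjacent facet and back adds two collars, so they can be made equal.
\end{proof}

\begin{lem}\label{lem:local}
Let $L=B(a,b)$ with $a+b<d$, and let $U$ be the complementary ball. There are a position $p$ in $L$ and a plug $E$, itself a ball, such that $U\sim L\#_pE$.
\end{lem}

\begin{proof}
Write $X\succ Y$ if $X\sim Y\#_pE$ for some position $p$ and some ball $E$. Then $X\sim Y$ implies $X\succ Y$. The relation is also transitive. Indeed, if $X\sim Y\#_pE$ and $Y\sim Z\#_{p'}E'$, then Lemma~\ref{lem:transport}(1) carries $E$ into a facet of $E'$, and so $X\sim Z\#_{p'}(E'\#_{p''}E)$.

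We use descending induction on $s=a+b$. Thus $X\succ Y$ whenever $X$ and $Y$ are related by proper moves of level greater than $s$. Write $L=QP$ and $U=QP'$ as in Lemma~\ref{lem:shell}, and let $\overline P$ be $P$ read backwards. By pillowing and by parts (1) and (3) of Lemma~\ref{lem:words}, each arrow in
\[U\to QK^4P'\to QP'K^4\to QP'K\overline PKPK^2\to (QP'K\overline P)K^3P\]
is a sequence of such moves. The last complex is $L$ with the plug $QP'K\overline P$ inserted in its first facet. Hence $U\succ L$.
\end{proof}

\begin{prp}\label{prp:local}
For $0<a+b<d$ there is a ball $E_{a,b}$ with the following property. If $X'$ arises from $X$ by a move $(a,b)$, proper or not, then $X'\sim X\#_pE_{a,b}$ for every position $p$ in $X$.
\end{prp}

\begin{proof}
Let $E_{a,b}$ and $p$ be given by Lemma~\ref{lem:local}. A symmetry $g$ of $I^{d+1}$ that preserves $L$ also preserves $U$, so $U\sim L\#_{gp}E_{a,b}$.

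The coordinates are of three kinds, according to whether $L$ contains two, one or none of the corresponding facets. As $d+1\ge4$, two coordinates are of the same kind. We may assume that exchanging them preserves $L$. This changes the sign of a position and keeps its colour. As $a+b>0$, the reflection in some coordinate preserves $L$ as well. This changes both sign and colour. So all four combinations occur, and Lemma~\ref{lem:transport}(2) gives $U\sim L\#_pE_{a,b}$ for every position $p$ in $L$. Finally, a plug anywhere in $X$ can be moved into $L$.
\end{proof}

\begin{cor}\label{cor:action}
Assume that $S$ also contains $\{0,0\}$. Then there are permutations $\phi_{a,b}$ of the set of $\sim_S$-classes such that every proper move $(a,b)$ takes a complex of class $\xi$ to one of class $\phi_{a,b}(\xi)$. They satisfy
\[\phi_{b,a}=\phi_{a,b}^{-1},\qquad\text{and}\qquad \phi_{a+1,b}\,\phi_{a,b+1}=\phi_{a,b}^2\quad\text{for } a+b<d.\]
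\end{cor}

\begin{proof}
On the levels $0$ and $d$, take the identity. Otherwise put $\phi_{a,b}[X]=[X\#_pE_{a,b}]$. Every class contains a complex with a copy of $B(a,b)$, so this is well defined by Lemma~\ref{lem:transport}(1) and Proposition~\ref{prp:local}. The first relation is clear. For the second, compare part (3) of Lemma~\ref{lem:words} with part (2) applied twice. Both lead from $K^2W$ to $WK^2$, and both take place in $(R^-\times[0,2])\cup(R\times\{2\})$. A twice pillowed facet contains this complex, so every class has a representative to which both apply.
\end{proof}

\section{Face numbers modulo two}

We now prove Theorem~\ref{thm:parity}. Fix a PL cubical $n$-sphere $Y$ with $n\ge3$. Let $f\in\F[z]$ be the reduction of $f_Y$, and put $t=1+z$. Cohomology is taken modulo two. We allow infinite sums $v=\sum v_i$ of classes $v_i$ of degree $i$, with coefficients in $\F[z]$, where $z$ has degree zero. The even and odd parts of $v$ are $v_\ev$ and $v_\od$.

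\subsubsection{Characteristic classes}
Let $G_k$ be the symmetry group of the $k$-cube. Over $BG_k$ we have the standard $k$-plane bundle $\nu_k$, and the bundle $\pi_k$ given by permuting the $k$ axes. The Thom space of $\nu_1$ is $\RP^\infty$. We model $\cQ=\Omega^\infty\Sigma^\infty\RP^\infty$ by finite subsets of $\R^\infty$ with labels in this Thom space. Passing to $k$-element subsets defines the James--Hopf map, a stable map from $\cQ$ to the Thom space of $\nu_k$. For $\alpha\in H^*(BG_k)$, let $[\alpha]_k\in H^*(\cQ)$ be the pullback of $\alpha$ times the Thom class.

The faces that define $M_k$ glue to a bundle $N_k\to M_k$ of open $k$-cubes with group $G_k$, and $N_k\to Y$ is a local homeomorphism. Sending a point to its set of preimages in $N_1$ gives a map $Y\to\cQ$. Its composite with the $k$-th James--Hopf map is the Pontryagin--Thom map of $M_k$, since the preimages in $N_k$ are the $k$-element sets of preimages in $N_1$. This is the construction of Koschorke and Sanderson \cite{KS}, and it needs no smooth structure.

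Let $\Lambda\in H_n(\cQ)$ be the image of $[Y]$. We view it as a linear form on cohomology that vanishes outside degree $n$, so $\Lambda([\alpha]_k)=\alpha[M_k]$. Since $Y$ is a sphere, $\Lambda$ kills decomposable classes and the images of all $\Sq^i$ with $i>0$. The total Stiefel--Whitney class of $M_k$ is $w(\nu_k)^{-1}$, so \eqref{eq:euler} becomes
\[f=\Lambda(u),\qquad\text{where}\quad u=1+\sum_{k\ge1}t^k\,[w(\nu_k)^{-1}]_k.\]

Identities in $H^*(\cQ)$ can be checked on elementary abelian groups. For $q=2^r$, let $A_r=\{\pm1\}\times(\Z/2)^r\subset G_q$, where the second factor permutes the coordinates regularly. Consider products $A=A_{r_1}\times\dots\times A_{r_l}\subset G_N$, and call the factors \emph{blocks}, of sizes $2^{r_i}$. The images of the natural maps $BG_N\to\cQ$ span $H_*(\cQ)$ \cite[I.4]{CLM}. The cohomology of $G_N$ is detected on elementary abelian subgroups \cite{Quillen}, and each of these is conjugate into some $A$. So a class of $\cQ$ is determined by its restrictions to the groups $A$.

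On $G_N$, the class $[\alpha]_k$ is the transfer of $w_k(\nu_k)\alpha$ from $G_k\times G_{N-k}$. Transfers from proper subgroups of $A$ vanish. By the double coset formula, $[\alpha]_k$ therefore restricts on $A$ to the sum of $w_k(\nu_k)\alpha$ over all sets of blocks of total size $k$.

On a block of size $q=2^r$, let $x$ be the class of $\{\pm1\}$, and let $v$ run through $H^1((\Z/2)^r)$. Put
\[e=w_q(\nu_q)=\prod_v(x+v)=\sum_{i=0}^rc_ix^{2^i},\qquad C=w(\pi_q)=\prod_v(1+v)=\sum_{i=0}^rc_i.\]
Here $c_i$ is the Dickson invariant of degree $q-2^i$, and $c_r=1$. We have $w(\nu_q)=C+e$. Hence $u$ restricts to the product, over all blocks, of
\[1+\frac{t^qe}{C+e}=\frac F{F_1},\qquad\text{where}\quad F=C+z^qe,\quad F_1=C+e.\]
Wu's formula gives $\Sq^1(ec_1)=ec_0$ for $r\ge1$, and
\begin{equation}\label{eq:wu}
\Sq^1e=\Sq^1c_0=0,\qquad \Sq^1C=c_0,\qquad \Sq^2(ec_2)=ec_1\qquad\text{for } r\ge2.
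\end{equation}

Let $\varphi$ be a series in $e$ and the $c_i$ that is divisible by $ec_0$, and put $\langle\varphi\rangle_r=[\varphi/e]_q$. The class $c_0=w_{q-1}(\pi_q)$ vanishes on a union of several blocks. So $\langle\varphi\rangle_r$ restricts to the sum of $\varphi$ over the blocks of size $2^r$.

Finally, let $\Sq_1$ act as $\Sq^{i-1}$ in degree $i$, and square the coefficients in $\F[z]$. It satisfies $\Sq_1(vv')=v^2\Sq_1v'+v'^2\Sq_1v$ and $\Sq^1\Sq_1v=v_\od^2$.

\begin{lem}\label{lem:identities}
We have $\Sq^1u=u_\od+u\ell$ and $\Sq_1u=u_\ev u_\od+u^2D$, where
\[\ell=\Big\langle\frac{tx}{1+zx}\Big\rangle_0,\qquad D=\sum_{r\ge0}D_r,\qquad D_r=\Big\langle\frac{(zt)^qec_0}{F^2}\Big\rangle_r.\]
\end{lem}

\begin{proof}
On series $v$ with constant term $1$, the expressions $(\Sq^1v+v_\od)/v$ and $(\Sq_1v+v_\ev v_\od)/v^2$ turn products into sums. Indeed, $v\mapsto v_\od$ is a derivation, and $v_\ev v_\od/v^2$ is the odd part of $v_\od/v$. So it suffices to evaluate them on $F$ and to add the value at $z=1$.

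The first expression gives $0$ for $r\ge2$, $c_0$ for $r=1$, and $zx(1+x)/(1+zx)$ for $r=0$. This yields $\ell$. The second vanishes on each linear factor of $C$, and hence on $C$. Moreover $\Sq_1e=e\,\partial e/\partial x=ec_0$. Therefore $\Sq_1F+F_\ev F_\od=(z^{2q}+z^q)ec_0$, which yields $D$.
\end{proof}

\subsubsection{Double points}
Let $n$ be even. Write $e=w_2(\nu_2)=xy$ and $c=w_1(\nu_2)=x+y$ in terms of formal roots. On a block of size two, $c=c_0$. For a symmetric series $\varphi$ divisible by $e$, put $\theta(\varphi)=\Lambda([\varphi/e]_2)$. These are the normal characteristic numbers of $M_2$. The map $\varphi\mapsto[\varphi/e]_2$ is induced by a stable map to $MO(2)$, so $\theta$ kills the images of all $\Sq^i$ with $i>0$.

\begin{lem}\label{lem:low}
Suppose that a class restricts on every $A$ to the sum of a series $\varphi_0(x)$ over the blocks of size one, of $\varphi'(e,c)$ over the pairs of such blocks, and of $\varphi(e,c)$ over the blocks of size two. If $\varphi$ and $\varphi'$ are divisible by $e$ and congruent modulo $c$, then $\Lambda$ takes the value $\theta(\varphi)$ on this class.
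\end{lem}

\begin{proof}
Put $p_i=\langle x^i\rangle_0$. The series $\varphi+\varphi'$ is a combination of terms $x^iy^j+x^jy^i$ with $i,j>0$. So in degree $n$, our class differs from $[\varphi/e]_2$ by a combination of $p_n$ and the $p_ip_{n-i}+p_n$. These are decomposable, as $p_n=p_{n/2}^2$.
\end{proof}

The next lemma is the algebraic form of a result of Stong on immersions of codimension two \cite{Stong}. We include the short argument.

\begin{lem}\label{lem:stong}
Let $n$ be even. Consider a nonzero linear form on the degree $n$ part of $e\,\F[e,c]$ that kills the images of all $\Sq^i$ with $i>0$. Then $n=2^i+2^j-2$ with $i\ge j\ge1$, and the form is the coefficient of $x^{2^i-1}y^{2^j-1}$.
\end{lem}

\begin{proof}
Let $J_N$ be the space of symmetric polynomials of degree $N$, modulo those images. Our form extends to $J_n$ by sending $x^n+y^n$ to zero.

If $N>0$ is even, every symmetric polynomial of degree $N$ is $eg^2$ plus a square, and $\Sq^{2k}(eg^2)$ is $e(\Sq^kg)^2$ plus a square. Squares vanish in $J_N$. So $g\mapsto eg^2$ induces a surjection $J_{N/2-1}\to J_N$.

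If $N$ is odd, we use Peterson's computation for $\F[x,y]$, see \cite[Chapter~1]{WW}. Modulo Steenrod images, everything in degree $N$ vanishes unless $N+1$ is a power of two, and in that case all monomials divisible by $xy$ are equivalent. Their symmetrizations are then equivalent to $\Sq^1(xy)^{(N-1)/2}$. So $J_N$ is spanned by $x^N+y^N$, and vanishes unless $N+1$ is a power of two.

Hence $\dim J_n\le1$, and $J_n=0$ unless $n$ has the stated form. The stated coefficient is a nonzero form on $J_n$, because its monomial occurs in no $\Sq^kg$ with $k>0$.
\end{proof}

\subsubsection{A secondary relation}
When $4$ divides $n$ we need one more property of $\Lambda$. It comes from the Pontryagin square and Browder's formula for its Bockstein \cite{Browder}.

\begin{lem}\label{lem:secondary}
Let $n=2m$ with $m$ even. There is a linear form $\Lambda'$ on $H^{n+1}(\cQ)$ with $\Lambda=\Lambda'\circ\Sq^1$. It vanishes on
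\[\Theta(a)=a\,\Sq^1a+\Sq_1\Sq^1a\]
for every $a\in H^m(\cQ)$ whose square is the reduction of an integral class.
\end{lem}

\begin{proof}
The reduced integral homology of $\cQ$ is finite in each degree. For $k\ge2$, the page $E^k$ of its homology Bockstein spectral sequence is a polynomial algebra on generators $y$ of even degree, tensored with an exterior algebra on the classes $\beta_ky$ \cite[Theorem~I.4.13]{CLM}. The class $\Lambda$ is a primitive permanent cycle, and so is eventually a boundary.

Suppose that it is a nonzero boundary in $E^k$ with $k\ge2$. Then it lies in the ideal of the exterior generators, and is decomposable because its degree is even. A decomposable primitive is a square \cite[Section~4]{MM}. But this ideal contains no nonzero square. Hence $\Lambda=\beta_1\Lambda'$ for some $\Lambda'\in H_{n+1}(\cQ)$.

Represent $\Lambda'$ by an integral chain $\zeta$ with $\partial\zeta=2\zeta'$. The integral image of $[Y]$ is $[\zeta']+2h$ for some torsion class $h$. Represent $a$ by an integral cochain $\alpha$ with $\delta\alpha=2\alpha'$. The Pontryagin square of $a$ is the class modulo $4$ of $p=\alpha\cup\alpha+\alpha\cup_1\delta\alpha$. The coboundary formula for $\cup_1$ gives $\delta p=4p'$, where $p'$ represents $\Theta(a)$ modulo two. Since $a$ vanishes on $Y$,
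\[0\equiv p(\zeta')+2a^2(h)\equiv 2p'(\zeta)+2a^2(h)\pmod 4.\]
Integral classes vanish on torsion, so $a^2(h)=0$. Hence $\Lambda'(\Theta(a))=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:parity}}]
\emph{Let $n$ be odd.} Applying $\Lambda$ to the first identity of Lemma~\ref{lem:identities} gives $f=\Lambda(\ell)$. This is $0$ or $tz^{n-1}=z^{n-1}+z^n$.

\emph{Let $n\equiv2\pmod4$.} We work modulo $\eta^3$ for a new variable $\eta$. Put $\epsilon=\eta+\eta^2$ and $\Sq_\epsilon=\sum\epsilon^i\Sq^i$, and write $v^{(\xi)}=\sum\xi^iv_i$. The operation $Tv=\Sq_\epsilon(v)/v^{(1+\eta)}$ is multiplicative. Since $\Lambda$ turns products of series with constant term $1$ into sums,
\[\Lambda(Tu)=f+(1+\eta)^nf=\eta^2f.\]
On a block, the factorization $1+v+\epsilon v^2=(1+\eta v)(1+(1+\eta)v)$ gives $\Sq_\epsilon C=C^{(\eta)}C^{(1+\eta)}$. Also $\Sq_\epsilon e=e\,(C^{(\epsilon)}+\epsilon^qe)$. Hence $TF=C^{(\eta)}$ for $r\ge2$, and $TF=1+\eta c+\eta^2z^2eF_1/F$ for $r=1$. Using Lemma~\ref{lem:identities} for $r=0$, we obtain
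\[T(F/F_1)=\begin{cases}
1 & r\ge2,\\
1+\eta^2\,t^2e(1+c)/F & r=1,\\
1+\eta\,tx/(1+zx)+\eta^2\varphi_0(x) & r=0,
\end{cases}\]
for some series $\varphi_0$. In the coefficient of $\eta^2$ in $Tu$, a pair of blocks of size one contributes $t^2e/(1+zc+z^2e)$. Modulo $c$, this agrees with the contribution of a block of size two. So Lemma~\ref{lem:low} applies. With $F=1+c+z^2e$, and since $n>2$, it gives
\[f=t^2\,\theta\big(e(1+c)/F\big)=z^2t^2\,\theta(e^2/F).\]
If $f\ne0$, Lemma~\ref{lem:stong} describes $\theta$, and $j\ge2$ in the present case. Since $F=(1+x)(1+y)+t^2xy$, the coefficient of $x^{2^i-3}y^{2^j-3}$ in $1/F$ is
\[\sum_k\binom{2^i-3}k\binom{2^j-3}kt^{2k}=(1+t^2)^{2^j-3}=z^{2^{j+1}-6}\]
by Lucas's theorem. Hence $f=z^{2^{j+1}-4}(1+z^2)$.

\emph{Let $n=2m$ with $m$ even.} We have $u_m=\sum t^ka_k$ with $a_k=[w_{m-k}(-\nu_k)]_k$. The class $a_k^2=\Sq^ma_k$ has an integral lift, namely the pullback of the Thom class of $\nu_k\otimes\mathbb C$ times the $(m-k)$-th Chern class of $-\nu_k\otimes\mathbb C$. Moreover, $\Theta(a+a')=\Theta(a)+\Theta(a')+\Sq^1(aa')$. So Lemma~\ref{lem:secondary} gives $\Lambda'(\Theta(u_m))=0$.

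Write $\doteq$ for equality in degree $n+1$, up to $\Sq^1$ of a decomposable class. The form $\Lambda'$ respects this relation. Expanding $\Sq^1\sum_{i<m}u_iu_{n-i}$ shows that $u_m\Sq^1u_m+\Sq^1u_n\doteq u\,\Sq^1u$. By Lemma~\ref{lem:identities},
\begin{align*}
u\,\Sq^1u&\doteq u_\ev u_\od+u^2\ell_\od,\\
\Sq_1\Sq^1u_m&\doteq\Sq_1(u+u\ell)=u_\ev u_\od+u^2D+u^2\Sq_1\ell+\ell^2\Sq_1u.
\end{align*}
Put $D^+=\sum_{r\ge1}D_r$ and $\mu=D_0+\ell_\od=\langle t^2x/(1+zx)^2\rangle_0$. Adding up, we find
\[\Theta(u_m)+\Sq^1u_n\doteq u^2D^++u^2(\mu+\Sq_1\ell)+\ell^2\Sq_1u.\]
Now $\Sq^1\mu=\ell^2$, and $\mu+\Sq_1\ell$ is the part of $\mu$ in degrees $3$ modulo $4$. As $n+1\equiv1\pmod4$, the last two terms contribute
\[u_\od^2\,\mu+\ell^2\Sq_1u=\Sq^1(\mu\,\Sq_1u)\doteq0.\]
Similarly $\Sq^1D^+=0$, so $u_\od^2D^+=\Sq^1(D^+\Sq_1u)\doteq0$.

It remains to treat $u_\ev^2D^+$. Only the part of $D^+$ in degrees $1$ modulo $4$ matters. For $r\ge1$, the degree of $ec_0$ is $3$ modulo $4$, and $1/F^2=(F_\ev^2+c_0^2)/F^4$. So this part is
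\[\sum_{r\ge1}\Big\langle\frac{(zt)^qec_0^3}{F^4}\Big\rangle_r=\Sq^1\Gamma,\qquad\text{where}\quad \Gamma=\sum_{r\ge1}\Big\langle\frac{(zt)^qec_1c_0^2}{F^4}\Big\rangle_r.\]
Thus $u_\ev^2D^+\doteq\Sq^1(u_\ev^2\Gamma)\doteq\Sq^1\Gamma$. Applying $\Lambda'$ gives $f=\Lambda(u_n)=\Lambda(\Gamma)$.

For $r\ge2$ we have $ec_1c_0^2/F^4=\Sq^2(ec_2c_0^2/F^4)$ by \eqref{eq:wu}. So only $r=1$ contributes, and Lemma~\ref{lem:low} gives
\[f=z^2t^2\,\theta(ec^2/F^4).\]
If $f\ne0$, then Lemma~\ref{lem:stong} shows that $n=2^i$ and that $\theta$ is the coefficient of $x^{n-1}y$. In $ec^2/F^4$, this is the coefficient of $x^{n-4}$ in $(1+x)^{-4}$, which is $1$. Hence $f=z^2+z^4$.
\end{proof}

We close this section with what known results in stable homotopy theory give about existence.

\begin{prp}\label{prp:list}
The dimensions $d=2^i-1$ with $i\ge2$, and $d=5,9,13,29,61,125$, are exceptional. The dimensions $d=2^i-3$ with $i\ge8$ are not.
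\end{prp}

\begin{proof}
Let $n=d+1$. If $n=2^i-2$, then by Theorem~\ref{thm:parity} the question is whether $f_n$ can be odd. This holds exactly if there is a framed $n$-manifold of Kervaire invariant one, see \cite{E2} and \cite[Section~7]{BC}. For these $n$, such a manifold exists if and only if $n\le126$, see \cite{HHR,LWX} and the references there.

In the other cases it suffices, by \cite[Theorem~6.1]{BC}, to find a generic hypersurface in $\R^n$ with $\chi(M_2)$ odd. Suppose that a closed $(n-2)$-manifold $N$ immerses in $\R^n$, with normal bundle a sum of two line bundles. Following Koschorke \cite{Koschorke}, place a figure eight in each normal plane. The resulting double point manifold is the disjoint union of $N$ and a torus bundle. So we only need $\chi(N)$ to be odd. Since $\RP^2$ and $\RP^6$ immerse in codimension one, the manifolds $\RP^2$, $\RP^6$ and $\RP^2\times\RP^6$ settle $n=4,8,10$.

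For $n=8q\ge16$ a power of two, we use the construction of Mahowald's family $\eta_j$; compare \cite{HK}. We work $2$-locally. Let $B$ be the Brown--Gitler spectrum $B(q/2)$, with bottom class $\iota\in H^0(B)$ and top group $H^{q-1}(B)=\F$. There is a map $\Sigma^{7q}B\to S^0$, from a stable summand of $\Omega^2S^9$, with $\Sq^n\neq0$ on the bottom class of its cone \cite{Mahowald,BP}. By the Kahn--Priddy theorem \cite{KP}, it factors through a map $\gamma\colon\Sigma^{7q}B\to\RP^\infty$. Then $\gamma^*x^{n-1}\ne0$, while $\gamma^*x=0$ by connectivity.

By \cite{BG}, the map $\pi_q(B\wedge\RP^\infty)\to H_q(\RP^\infty)$ is onto. So some spherical class is nonzero on $\iota\otimes y^q$. Since $y^q=\Sq^{q/2}\cdots\Sq^1y$, moving these operations to the first factor shows that the class is nonzero on $H^{q-1}(B)\otimes y$. Its image under $\gamma\wedge1$ is an element of $\pi_n^s(\RP^\infty\wedge\RP^\infty)$ that is nonzero on $x^{n-1}y+xy^{n-1}$. The Pontryagin--Thom construction turns this element into a manifold $N$ as above. By Lemma~\ref{lem:stong}, $\chi(N)$ is congruent to the coefficient of $x^{n-1}y$ in $xy/((1+x)(1+y))$, which is $1$.
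\end{proof}

\section{Minimal cubical Pachner Theorem}

We now prove Theorem~\ref{thm:main}. The implication $(2)\implies(1)$ follows from the theorem of Adiprasito and Liu. Both of the remaining implications use the following consequence of the previous section.

\begin{lem}\label{lem:optional}
In any loop, the set of levels $s<d$ that occur an odd number of times is either empty or the set of all optional levels. Both possibilities occur.
\end{lem}

\begin{proof}
The polynomials $z^s(1+z)^{d+1-s}$ of Lemma~\ref{lem:loops} are linearly independent over $\F$. If $d$ is even, then Theorem~\ref{thm:parity} allows only $0$ and $z^d(1+z)$, so $n_s$ is even for all $s<d$. If $d$ is odd, a nonzero polynomial occurs exactly when $d$ is exceptional, and it is
\[z^k(1+z)^2\big(z+(1+z)\big)^{d-1-k}=\sum_s\binom{d-1-k}{s-k}z^s(1+z)^{d+1-s}.\qedhere\]
\end{proof}

Since $k$ and $d-1-k$ are even and $k\ge2$, optional levels are even and positive.

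\begin{proof}[\textbf{Proof of $(1)\implies(3)$}]
Suppose that $S$ misses a level $s<d$. Apply a move of level $s$ to $\partial I^{d+1}$, and return by moves from $S$. In this loop, level $s$ occurs exactly once. By Lemma~\ref{lem:optional}, $s$ is optional, and every other optional level occurs in the loop, and hence in $S$. As this applies to every missing level, at most one level is missing.

It remains to see that all types of level $d$ are needed. The sphere made of two $d$-cubes with a common boundary admits only pillowing, because every other $B(a,b)$ has more than $2^d$ vertices. So $\{0,d\}\in S$.

Next, consider the effect of a move $(a,b)$ on the manifold $M_1$. A midplane of $I^{d+1}$ meets the two sides of the move in two balls with the same boundary, with one exception. If $a+b=d$, then exactly one pair of opposite facets is divided between the sides, and the midplane between them meets the sides in $\partial I^a\times I^b$ and $I^a\times\partial I^b$. So moves of level less than $d$ preserve $M_1$ up to homeomorphism, and a move $(a,d-a)$ performs a surgery on it. The trace of this surgery arises from one end by attaching an $a$-handle, and from the other by attaching a $(d-a)$-handle.

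A handle of index other than $1$ preserves the number of nonorientable components. A handle of index other than $i$ preserves the torsion subgroup of $H_{i-1}(\,\cdot\,;\Z)$. So only the type $\{1,d-1\}$ can change the first invariant of $M_1$, and only the type $\{i,d-i\}$ can change the second.

For $d\ge3$, let $N$ be a cubulation of $\RP^2\times(S^1)^{d-3}$. The square and the hexagon cobound a cubulated annulus, so their products with $N$ have cobordant normal hypersurfaces. The two manifolds $M_1$ differ by two copies of $N$. Since $N$ is nonorientable and has torsion in degrees $1,\dots,d-2$, the set $S$ contains $\{i,d-i\}$ for all $1\le i\le d/2$. For $d=2$, take a circle for $N$, and count the noncontractible curves in the torus instead. Only the type $\{1,1\}$ can change their number.
\end{proof}

\begin{proof}[\textbf{Proof of $(3)\implies(2)$}]
For $d=2$, the set $S$ contains all four types. Let $d\ge3$. Level $0$ is not optional, so Corollary~\ref{cor:action} applies. We claim that all $\phi_{a,b}$ are trivial.

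We go up through the levels, starting from $\phi_{0,0}=1$. Suppose that $\phi_{a,b}^2=1$ on level $s-1$. Then any two neighbours in the list $\phi_{0,s},\phi_{1,s-1},\dots,\phi_{s,0}$ are inverse to each other. If $S$ contains a type of level $s$, they are therefore all trivial. Otherwise $s$ is optional, hence even, and they all equal $\phi_{s/2,s/2}$, which is its own inverse. In both cases the induction continues. This proves the claim if no level is missing.

If level $s$ is missing, we have shown that all moves of level $s$ act by one permutation $\phi$ with $\phi^2=1$, and that all other moves act trivially. By Lemma~\ref{lem:optional}, some loop has an odd number of moves of level $s$. So $\phi$ fixes the class of $Z=\partial I^{d+1}$. In other words, $Z\#_pE\sim_SZ$ for $E=E_{0,s}$.

Now let $X$ be any cubulation as in Section~\ref{sec:local}. Pillow a facet of $X$ and remove the inner cube. This gives a plug $E'$. Insert it into $Z\#_pE$ at the facet of $Z$ opposite to $p$. By Lemma~\ref{lem:transport}(1),
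\[(Z\#_pE)\#_{p'}E'\ \sim_S\ Z\#_{p''}E'.\]
The left side is $X$ with the plug $E$ inserted. The right side is $X$ with one facet pillowed several times. So $\phi$ fixes the class of $X$, and the claim follows.

Finally, let $L\to U$ be a move $(a,b)$. If its level is $0$ or $d$, it belongs to $S$. Otherwise, Proposition~\ref{prp:local} and the claim give $U\sim L\#_pE_{a,b}\sim_SL$, by moves that keep the boundary of the ball fixed.
\end{proof}

\end{document}
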